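\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\bh}{{\bm h}}
\newcommand{\bk}{{\bm k}}
\newcommand{\bmm}{{\bm m}}
\newcommand{\hh}{{\hat{\bm h}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title[A short proof of metastability]{A short proof of metastability for the hyperbolic\\ mass conserving Allen--Cahn equation\\ in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Folino's slow channel theorem for a damped hyperbolic version of the mass conserving Allen--Cahn equation on an interval.
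The bounds on the distance to a layered profile, on the speed of the layers and on the lifetime are obtained with the stated exponents and prefactors.
They follow from one differential inequality for the energy gap, without spectral theory or orthogonality conditions.
The approximating profile has the mass of the solution up to an exponentially small error.
If it is required to have exactly that mass, as in the original argument, we show that the distance bound loses a factor $\e^{-1/2}$ and that this loss cannot be avoided.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the slow motion of transition layers for the \emph{hyperbolic mass conserving Allen--Cahn equation}
\begin{equation}\label{eq:pde}
	\tau u_{tt}+g(u)u_t+\int_0^1[1-g(u)]u_t\,dx=\e^2u_{xx}+f(u)-\int_0^1f(u)\,dx,
\end{equation}
posed for $x\in(0,1)$ and $t>0$, with the boundary and initial conditions
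\begin{equation}\label{eq:data}
	u_x(0,t)=u_x(1,t)=0,\qquad u(\cdot,0)=u_0,\qquad u_t(\cdot,0)=u_1.
\end{equation}
Here $\tau>0$, the parameter $\e>0$ is small, and
\begin{equation}\label{eq:ass-g}
	g\in C^1(\R),\qquad g\geq\sigma>0.
\end{equation}
The reaction term is $f=-F'$, where $F\in C^3(\R)$ is a double well potential:
\begin{equation}\label{eq:ass-F}
	F(\pm1)=F'(\pm1)=0,\qquad F''(\pm1)>0,\qquad F>0\ \text{ on }\R\setminus\{\pm1\}.
\end{equation}
We first recall the earlier work, and then say which of its ideas we use.

\subsection{The parabolic equations}
For $\tau=0$ and $g\equiv1$, equation \eqref{eq:pde} is the phase separation model of Rubinstein and Sternberg \cite{RS}.
Without the integral terms it becomes the Allen--Cahn equation, whose layers move exponentially slowly.
Carr and Pego \cite{CP} and Fusco and Hale \cite{FH} explained this by linearizing about a manifold of layered profiles.
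Bronsard and Kohn \cite{BK} obtained slow motion from energy bounds.
Otto and Reznikoff \cite{OR} reached the exact exponential scale by following the \emph{energy gap} between the solution and a moving profile.
For the mass conserving equation, see the formal analysis in \cite{SW} and the work of Schindler and Bl\"omker \cite{SB} on its stochastic version.

\subsection{The hyperbolic equations}
Folino, Lattanzio and Mascia carried the method of \cite{CP} over to the hyperbolic Allen--Cahn and Cahn--Hilliard equations \cite{FLM1,FLM2}.
Folino \cite{Fol} then treated \eqref{eq:pde}.
His main theorem provides a neighborhood of the layered states, the \emph{slow channel}, which solutions take an exponentially long time to leave.
His argument, the only one we know of, constructs coordinates by a contraction, derives a coupled ODE--PDE system, and differentiates a functional built on the linearized operator.
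It relies on the spectral analysis of Carr and Pego and on their estimates for the derivatives of the profiles and of the approximate tangent vectors.

Our proof needs none of this, and it has three ingredients.
\begin{itemize}
\item Each layer is located by its own scalar equation, as a point where a moving average of $u$ takes a prescribed value. This bounds its speed by $C\e^{1/2}\|u_t\|_{L^2}$.
\item We differentiate the true energy, whose dissipation is known exactly. No equation for the remainder is needed.
\item We test \eqref{eq:pde} with the difference between $u$ and a sum of kinks of the same mass. The nonlocal terms drop out, and the trapezoidal rule identifies the main term as twice the energy gap.
\end{itemize}

Several ideas are borrowed.
The channel with a barrier comes from \cite{CP}, and the form of the differential inequality \eqref{eq:key} from \cite{FLM1,Fol}.
The use of the energy gap, of the flatness of the energy along the profiles and of coercivity under a pointwise condition follows \cite{OR}.
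Adding a small cross term to the energy is classical for damped waves \cite{HZ}, and it is done in \cite{FLM1,Fol}.
Sums of kinks are a standard ansatz, see for instance \cite{JL,SB}.

Section \ref{sec:main} states the results.
Sections \ref{sec:coord} and \ref{sec:slow} contain the entire proof of the main theorem.
Section \ref{sec:mass}, which that proof does not use, deals with profiles of exactly prescribed mass and corrects a point in \cite{Fol}.

\section{Main results}\label{sec:main}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2(0,1)$, and $|\cdot|$ for the maximum norm of a vector.
Integrals without limits are taken over $(0,1)$.
For $\e\leq1$ we shall use the norm and the elementary inequality
\begin{equation}\label{eq:sobolev}
	\|w\|_\e^2:=\e^2\|w_x\|^2+\|w\|^2,\qquad\qquad \e\|w\|^2_{L^\infty}\leq2\|w\|_\e^2.
\end{equation}

\subsection{Mass and energy}
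Set $\cL(u):=\e^2u_{xx}+f(u)$ and
\[
	E[u]:=\int\Bigl[\frac{\e^2}2u_x^2+F(u)\Bigr],\qquad E'[u]z=\int\bigl[\e^2u_xz_x+F'(u)z\bigr].
\]
Equation \eqref{eq:pde} reads $\tau u_{tt}+g(u)u_t=\cL(u)-\lambda$, where $\lambda:=\int\{f(u)+[1-g(u)]u_t\}$ does not depend on $x$.
Its lower order terms are Lipschitz from bounded sets of $H^1\times L^2$ to $L^2$.
By the standard theory \cite[Chapters 4 and 6]{CH}, problem \eqref{eq:pde}--\eqref{eq:data} has a unique weak solution with $(u,u_t)$ continuous in $H^1\times L^2$.
It satisfies the energy identity and exists as long as its norm stays bounded.

The mass $\mu=\int u$ solves $\tau\mu''+\mu'=0$.
Hence, for fixed $M\in(-1,1)$, the phase space
\[
	X:=\Bigl\{(u,v)\in H^1(0,1)\times L^2(0,1):\ \int u=M,\ \int v=0\Bigr\}
\]
is invariant. As in \cite{Fol}, we work under these two constraints.
For solutions in $X$,
\begin{equation}\label{eq:dissipation}
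	\frac{d}{dt}\Bigl\{E[u]+\frac\tau2\|u_t\|^2\Bigr\}=-\int g(u)u_t^2\leq-\sigma\|u_t\|^2,
\end{equation}
so they are global.
Moreover, if $z(t)$ has zero mean, is continuous in $H^1$ and is $C^1$ in $L^2$, then
\begin{equation}\label{eq:test}
	\frac{d}{dt}\,\tau\langle z,u_t\rangle=\tau\langle z_t,u_t\rangle-E'[u]z-\langle g(u)u_t,z\rangle.
\end{equation}

\subsection{The slow channel}
Fix $N\in\mathbb N$.
We extend a vector $\bh=(h_1,\dots,h_{N+1})$ to all integer indices by reflection, setting $h_{1-j}=-h_j$ and $h_{j+2N+2}=h_j+2$.
In particular $h_0=-h_1$ and $h_{N+2}=2-h_{N+1}$.
Define
\[
	\ell^\bh:=\min_j(h_j-h_{j-1}),\qquad A:=\sqrt{\min\{F''(-1),F''(1)\}},\qquad \omega(\bh):=\exp(-A\ell^\bh/\e),
\]
and $\Omega_\rho:=\{\bh:\ell^\bh>\e/\rho\}$.
Let $h_{j+1/2}:=\frac12(h_j+h_{j+1})$ and $I_j:=[h_{j-1/2},h_{j+1/2}]$.

The statement involves the profiles of Carr and Pego \cite{CP}.
Let $\phi^j$ be the solution of $\cL(\phi^j)=0$ that vanishes at $h_{j-1}$ and $h_j$ and has sign $(-1)^j$ in between, on the branch where $\phi^j(h_{j-1/2})\to(-1)^j$ as $(h_j-h_{j-1})/\e\to\infty$.
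Fix a smooth $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$.
With $\chi^j(x):=\chi((x-h_j)/\e)$, put
\begin{equation}\label{eq:uh}
	u^\bh:=(1-\chi^j)\phi^j+\chi^j\phi^{j+1}\quad\text{in }I_j,\qquad j=1,\dots,N+1.
\end{equation}
The base manifolds are
\[
	\cM:=\Bigl\{u^\bh:\ \bh\in\Omega_\rho,\ \int u^\bh=M\Bigr\},\qquad \cM_0:=\cM\times\{0\},
\]
and the parameters range over
\begin{equation}\label{eq:triangle}
	0<\e<\min\{\e_0,1/\tau\},\qquad \delta<\frac\e\rho<\frac1{N+1}.
\end{equation}

\begin{thm}\label{thm:main}
Assume \eqref{eq:ass-g}--\eqref{eq:ass-F}, and let $N\in\mathbb N$, $\delta\in(0,1/(N+1))$ and $K\geq1$.
There are $\e_0,c,C>0$, depending only on $F,g,N,\delta,K$, with the following property.
Under \eqref{eq:triangle}, there are an open set $\cZ\subset X$ and layer positions $\bh=\bh(u)$, defined on its closure, such that:
\begin{itemize}
\item[(i)] $\cZ$ contains $\cM_0$. More generally, it contains every $(u,v)\in X$ that satisfies
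\begin{equation}\label{eq:admissible}
	\|u-u^\bk\|_\e+\tau^{1/2}\|v\|\leq K\omega(\bk)\qquad\text{for some $\bk$ with }\ell^\bk\geq3\delta/4,
\end{equation}
and in this case $|\bh(u)-\bk|\leq C\omega(\bk)$.
\item[(ii)] Let $(u_0,u_1)\in\cZ$, and let $T_\e\in(0,\infty]$ be the first time at which the solution $(u,u_t)$ of \eqref{eq:pde}--\eqref{eq:data} leaves $\cZ$.
Then $\bh(t):=\bh(u(t))$ is $C^1$, and for all finite $t\in[0,T_\e]$,
\begin{align}
	\e^{1/2}\|u-u^\bh\|_{L^\infty}+\|u-u^\bh\|+\tau^{1/2}\|u_t\|&\leq C\exp(-A\ell^\bh/\e),\label{eq:distance}\\
	|\bh'|&\leq C(\e/\tau)^{1/2}\exp(-A\ell^\bh/\e).\label{eq:speed}
\end{align}
Moreover,
\begin{equation}\label{eq:time}
	T_\e\geq c\,(\tau/\e)^{1/2}\bigl(\ell^{\bh(0)}-\e/\rho\bigr)\exp(A\delta/\e),
\end{equation}
and $\bh(t)\in\Omega_\rho$ as long as $t$ is less than the right-hand side of \eqref{eq:time}.
\end{itemize}
\end{thm}

This is the main theorem of \cite[Section 2.2]{Fol}, with one channel serving for all $\rho$.
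For fixed $\tau$, the condition $\e<1/\tau$ only lowers $\e_0$; we display it because the constants are then independent of $\tau$.
No initial data are lost: for large $K$, the set $\cZ$ contains the channel defined in \cite{Fol} (Proposition \ref{prop:contains}).

By \eqref{eq:distance}, the mass of $u^\bh$ is $M+\cO(\omega(\bh))$.
The statement in \cite{Fol} does not ask for more, but the proof and the comments there take this mass to be exactly $M$.
Under that additional requirement \eqref{eq:distance} is false, and the next result gives its correct form.

\begin{prop}\label{prop:mass}
\emph{(a)} In Theorem \ref{thm:main}(ii) one can replace $\bh(t)$ by a $C^1$ curve $\bmm(t)$ with $\int u^{\bmm(t)}=M$, provided that the first two terms of \eqref{eq:distance} are multiplied by $\e^{1/2}$.

\emph{(b)} This factor is optimal.
Let $F=\frac14(u^2-1)^2$, $g\equiv1$, $\tau=N=1$, $M=-\frac12$, $\delta=\frac18$ and $\e/\rho=\frac15$.
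Take $(u_0,u_1)=(u^\bk,0)\in\cM_0$, where $\bk\to(\frac38,\frac58)$ as $\e\to0$.
Then, for small $\e$,
\[
	\sup_{0\leq t\leq\e^{-2}}\ \inf_{u^\bmm\in\cM}\Bigl\{\e^{1/2}\|u(t)-u^\bmm\|_{L^\infty}+\|u(t)-u^\bmm\|\Bigr\}\geq c\,\e^{-1/2}\omega(\bk).
\]
\end{prop}

\section{The coordinate system}\label{sec:coord}
From now on $\e$ is small and all position vectors lie in the convex set $\{\ell^\bh\geq\delta/4\}$.
Thus $\omega=\omega(\bh)$ is smaller than any fixed power of $\e$.
The constants $c,C>0$ and the symbols $\cO$ and $o$ (as $\e\to0$) are uniform in $\bh$ and $\tau$.
We often use that $\omega(\bk)\leq C\omega(\bh)$ if $|\bh-\bk|\leq\e$.

\subsection{Preliminaries}
The \emph{kink} $\Phi$ is the solution of $\Phi'=\sqrt{2F(\Phi)}$ with $\Phi(0)=0$.
It satisfies $\Phi'>0$ and $\Phi''=F'(\Phi)$.
Since $\sqrt{2F(s)}=\sqrt{F''(\pm1)}\,|s\mp1|+\cO(|s\mp1|^2)$ near $\pm1$, we have
\begin{equation}\label{eq:decay}
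	|\Phi(y)-\operatorname{sgn}y|+\Phi'(y)+|\Phi''(y)|\leq Ce^{-A|y|}.
\end{equation}
Fix $\theta\in(0,\frac12)$ such that $F''\geq A^2/2$ within distance $2\theta$ of $\pm1$.
Then fix $R\geq1$ such that $|\Phi(y)-\operatorname{sgn}y|\leq\theta$ for $|y|\geq R$.
For $j\in\Z$ put
\[
	y_j:=(-1)^{j+1}\frac{x-h_j}\e,\qquad \Phi_j:=\Phi(y_j),\qquad p_j:=\Phi'(y_j),\qquad J_j:=[h_j-R\e,h_j+R\e].
\]
In place of $u^\bh$ we work with the explicit sum of kinks
\[
	U^\bh:=-1+\sum_{j\in\Z\text{ odd}}(\Phi_j+\Phi_{j+1}).
\]
The series converges by \eqref{eq:decay}.
Its sum is even and $2$-periodic, so it satisfies the Neumann conditions.
We write $\partial_j$ for $\partial/\partial h_j$.

\begin{lem}\label{lem:profile}
For all $j\in\Z$,
\begin{equation}\label{eq:local}
	|U^\bh-\Phi_j|+\sum_{i\neq j}p_i\leq
	\begin{cases}C\omega^{1/2}&\text{within distance $\e$ of }I_j,\\ C\omega&\text{in }J_j.\end{cases}
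\end{equation}
Moreover, for $j=1,\dots,N+1$,
\begin{gather}
	(-1)^j\int\partial_jU^\bh=\|\partial_jU^\bh\|_{L^1}=2,\qquad \|\partial_jU^\bh\|_\e\leq C\e^{-1/2},\label{eq:tangent}\\
	\|\cL(U^\bh)\|_{L^\infty}\leq C\omega,\qquad |\partial_jE[U^\bh]|\leq C\omega.\label{eq:residual}
\end{gather}
\end{lem}

\begin{proof}
We can write $U^\bh=\Phi_j+\sum_{i\neq j}(\Phi_i-s_i)$, where $s_i=\pm1$ is the limit of $\Phi_i$ on the side of $h_i$ where $h_j$ lies.
The distance from $h_i$ to $I_j$ is at least $(|i-j|-\frac12)\ell^\bh$, and its distance to $J_j$ is at least $|i-j|\ell^\bh-R\e$.
So \eqref{eq:decay} gives \eqref{eq:local}.

Next, $\partial_jU^\bh=(-1)^j\e^{-1}\sum p_i$, where the sum runs over $h_j$ and its reflected copies $h_i$.
Unfolding the reflections, the integral of $\sum p_i$ over $(0,1)$ is $\int_\R p_j=2\e$.
Together with \eqref{eq:decay}, this proves \eqref{eq:tangent}.

In $[h_{j-1},h_j]$ set $s=(-1)^j$, $a=\Phi_{j-1}-s$ and $b=\Phi_j-s$.
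There $|ab|\leq C\omega$, and all the other kinks are at distance at least $\ell^\bh$.
Since $f(s)=0$ and $f\in C^2$,
\[
	\cL(U^\bh)=f(s+a+b)-f(s+a)-f(s+b)+f(s)+\cO(\omega)=\cO(|ab|+\omega)=\cO(\omega).
\]
Finally, $\partial_jE[U^\bh]=-\langle\cL(U^\bh),\partial_jU^\bh\rangle=\cO(\omega)$.
\end{proof}

The next lemma is all that we need to know about $u^\bh$.

\begin{lem}\label{lem:compare}
For $n=0,1,2$ we have $\e^n\|\partial_x^n(u^\bh-U^\bh)\|_{L^\infty}\leq C\omega$.
\end{lem}

\begin{proof}
By \eqref{eq:uh}, it suffices to prove these bounds for $d:=\phi^j-U^\bh$ in $[h_{j-1}-\e,h_j+\e]$.
The function $\phi^j$ is symmetric about each of its critical points, so the only one in $[h_{j-1},h_j]$ is the midpoint.
Hence
\[
	\e^2(\phi^j_x)^2=2F(\phi^j)-2\alpha,\qquad\text{where }\alpha:=F(\phi^j(h_{j-1/2}))=o(1).
\]
For $i=j-1,j$, the functions $\phi^j$ and $\Phi_i$ solve the same equation in the variable $x/\e$.
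Both vanish at $h_i$, where their slopes in that variable differ by $\cO(\alpha)$.
Lipschitz dependence on the initial data and \eqref{eq:local} give $|d|\leq C(\alpha+\omega)$ in $J_{j-1}\cup J_j$.

Now $-\e^2d_{xx}+qd=\cL(U^\bh)$, where $q$ is the average of $F''$ between $\phi^j$ and $U^\bh$.
Between $J_{j-1}$ and $J_j$ both functions are within $2\theta$ of $(-1)^j$; for $\phi^j$ this follows from its monotonicity on each side of the midpoint.
So $q\geq A^2/2$ there, and the maximum principle extends the bound $|d|\leq C(\alpha+\omega)$ to the whole interval.

At the midpoint $U^\bh=(-1)^j+\cO(\omega^{1/2})$, whence $\alpha\leq C(\omega^{1/2}+\alpha)^2$.
As $\alpha=o(1)$, we get $\alpha\leq C\omega$ and $|d|\leq C\omega$.
The equation for $d$ now bounds $\e^2d_{xx}$, and interpolation bounds $\e d_x$.
\end{proof}

Consider the second variation of the energy and the associated operator,
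\[
	Q(w):=\int\bigl[\e^2w_x^2+F''(U^\bh)w^2\bigr],\qquad L:=-\e^2\partial_x^2+F''(U^\bh).
\]
We bound $Q$ from below by Jacobi's classical substitution.

\begin{lem}\label{lem:coercive}
For all $w\in H^1(0,1)$ and all points $x_j\in J_j$,
\[
	Q(w)+\e\sum_{j=1}^{N+1}w(x_j)^2\geq c\|w\|_\e^2.
\]
\end{lem}

\begin{proof}
We have $Lp_i=[F''(U^\bh)-F''(\Phi_i)]p_i$, so \eqref{eq:local} gives
\begin{equation}\label{eq:Lp}
	\sum_{i\in\Z}|Lp_i|\leq C\omega^{1/2}.
\end{equation}
Let $\psi:=\eta+\sum_{i\in\Z}p_i$, with $\eta\in(0,1)$ to be chosen.
This function is positive and bounded, it satisfies the Neumann conditions, and $L\psi=\eta F''(U^\bh)+\cO(\omega^{1/2})$.
Let $J:=J_1\cup\dots\cup J_{N+1}$.
If $\e$ is small in terms of $\eta$, then $\psi L\psi\geq-C\eta$ in $J$ and $\psi L\psi\geq\eta^2A^2/4$ in $[0,1]\setminus J$.

Write $w=\psi\zeta$. An integration by parts gives
\[
	Q(w)=\int\bigl[\e^2\psi^2\zeta_x^2+(\psi L\psi)\zeta^2\bigr].
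\]
In $J_j$ we have $\psi\geq\min_{[-R,R]}\Phi'>0$, so Poincar\'e's inequality yields
\[
	\int_{J_j}\e^2\psi^2\zeta_x^2+\e w(x_j)^2\geq c_0\int_{J_j}\zeta^2,
\]
with $c_0>0$ independent of $\eta$.
Fix $\eta$ with $C\eta\leq c_0/2$.
Then $Q(w)+\e\sum_jw(x_j)^2\geq c\|\zeta\|^2\geq c\|w\|^2$.
To conclude, note that $\e^2\|w_x\|^2\leq Q(w)+C\|w\|^2$.
\end{proof}

\subsection{The positions of the layers}
Let $\cU$ be the open set of all $u\in H^1(0,1)$ such that
\begin{equation}\label{eq:tube}
	\|u-U^\bk\|_{L^\infty}<\e^3\qquad\text{for some $\bk$ with }\ell^\bk>\delta/3.
\end{equation}
We locate the layers of $u\in\cU$ at the zeros of
\[
	G(x):=\int_{x-\e}^{x+\e}u-\e\int_{-1}^1\Phi,\qquad x\in[\e,1-\e].
\]

\begin{lem}\label{lem:positions}
For $u\in\cU$, the function $G$ has exactly $N+1$ zeros $h_1<\dots<h_{N+1}$.
The vector $\bh=\bh(u)$ is continuous in $u$, and for every $\bk$ as in \eqref{eq:tube},
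\begin{equation}\label{eq:h-k}
	|\bh-\bk|\leq C\e^{1/2}\bigl(\|u-U^\bk\|+\omega(\bk)\bigr).
\end{equation}
Each interval $[h_j-\e,h_j+\e]$ contains a point $x_j$ at which $|u-U^\bh|\leq C\omega(\bh)$.
Along a solution that lies in $\cU$, the curve $\bh(t)$ is $C^1$ and
\begin{equation}\label{eq:h'}
	|\bh'|\leq C\e^{1/2}\|u_t\|.
\end{equation}
\end{lem}

\begin{proof}
Let $B(y):=\int_{-1}^1[\Phi(y+s)-\Phi(s)]\,ds$, so that $B(0)=0$ and $B'>0$.
Take $I_j$ and $y_j$ relative to $\bk$.
By \eqref{eq:local} and \eqref{eq:tube}, in $I_j$ we have
\[
	G(x)=\e[B(y_j)+o(1)],\qquad G'(x)=u(x+\e)-u(x-\e)=(-1)^{j+1}B'(y_j)+o(1).
\]
Thus $G$ does not vanish where $|y_j|\geq1$.
On the interval $|y_j|\leq1$ it changes sign and $|G'|\geq c$.
So $G$ has exactly one zero $h_j$ in $I_j$, and $|h_j-k_j|\leq C|G(k_j)|$.
Since $G(k_j)$ is the integral of $u-\Phi_j$ over $[k_j-\e,k_j+\e]$, estimate \eqref{eq:h-k} follows from \eqref{eq:local}.

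Now take $\Phi_j$ relative to $\bh$.
The equation $G(h_j)=0$ says that $u-\Phi_j$ has zero mean in $[h_j-\e,h_j+\e]$.
It therefore vanishes at some $x_j$, and $|u-U^\bh|\leq C\omega$ at that point by \eqref{eq:local}.
The implicit function theorem gives the regularity of $\bh$ and the formula $G'(h_j)h_j'=-\int_{h_j-\e}^{h_j+\e}u_t$, which implies \eqref{eq:h'}.
\end{proof}

\section{Construction of the slow channel}\label{sec:slow}
Let $(u,v)\in X$ with $u\in\cU$, and put $\bh=\bh(u)$ and $\omega=\omega(\bh)$.
By \eqref{eq:tangent}, the mass of $U^\bh$ is an affine function of $\bh$.
We correct it by moving the first layer, and we define two remainders and the energy gap:
\begin{gather*}
	\hh:=\bh+\frac12\Bigl(\int U^\bh-M\Bigr)(1,0,\dots,0),\\
	w:=u-U^\bh,\qquad z:=u-U^{\hh},\qquad D:=E[u]-E[U^{\hh}].
\end{gather*}
We want to estimate $w$, and we shall use $z$ as a test function.
Since $|\hh-\bh|=\frac12|\int w|$, it follows from \eqref{eq:tangent} that
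\begin{equation}\label{eq:z}
	\int z=0,\qquad |\hh-\bh|+\|z\|_{L^1}+\e^{1/2}\|z\|\leq C\|w\|.
\end{equation}

\begin{prop}\label{prop:gap}
Both $D$ and $E'[u]z$ lie between $c\|w\|_\e^2-C\omega^2$ and $C\|w\|_\e^2+C\omega^2$.
\end{prop}

\begin{proof}
Let $\bk$ be as in \eqref{eq:tube}.
By \eqref{eq:h-k}, \eqref{eq:tangent} and \eqref{eq:z}, the quantities $|\bh-\bk|$, $\|w\|$ and $|\hh-\bh|$ are $\cO(\e^3)$.
As $\|\partial_jU^\bh\|_{L^\infty}\leq C/\e$, we get $\|w\|_{L^\infty}+\|z\|_{L^\infty}\leq C\e^2$.
Therefore
\[
	\int\bigl(|w|^3+|z|^3\bigr)\leq C\e\|w\|^2.
\]
By \eqref{eq:residual} and \eqref{eq:z},
\[
	|E[U^\bh]-E[U^{\hh}]|+|E'[U^\bh]w|+|E'[U^{\hh}]z|\leq C\omega\|w\|.
\]
Taylor's formula at $U^\bh$, and the trapezoidal rule on the segment from $U^{\hh}$ to $u$, give
\begin{align*}
	E[u]-E[U^\bh]&=E'[U^\bh]w+\tfrac12Q(w)+\cO\Bigl(\int|w|^3\Bigr),\\
	E[u]-E[U^{\hh}]&=\tfrac12E'[U^{\hh}]z+\tfrac12E'[u]z+\cO\Bigl(\int|z|^3\Bigr).
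\end{align*}
Hence $2D$ and $E'[u]z$ are both of the form $Q(w)+\cO(\omega\|w\|+\e\|w\|^2)$.
Lemma \ref{lem:coercive}, with the points $x_j$ of Lemma \ref{lem:positions}, shows that $c\|w\|_\e^2-C\omega^2\leq Q(w)\leq C\|w\|_\e^2$.
Young's inequality completes the proof.
\end{proof}

For a small constant $\kappa>0$, set
\[
	H:=D+\frac\tau2\|v\|^2+\kappa\e\tau\langle z,v\rangle,\qquad S:=\|w\|_\e^2+\tau\|v\|^2.
\]
By \eqref{eq:z} and $\e\tau\leq1$, the last term of $H$ is at most $C\kappa S$ in absolute value.
So, if $\kappa$ is small,
\begin{equation}\label{eq:H-S}
	cS-C\omega^2\leq H\leq C(S+\omega^2).
\end{equation}

\begin{prop}\label{prop:key}
There are $\kappa,c,\Gamma_0>0$ such that, for each $\Gamma\geq\Gamma_0$ and all sufficiently small $\e\leq1/\tau$, every solution $(u,v)=(u,u_t)$ in $X$ satisfies
\begin{equation}\label{eq:key}
	\frac{d}{dt}\bigl\{H-\Gamma\omega^2\bigr\}\leq-c\,\e\bigl\{H-\Gamma\omega^2\bigr\}
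\end{equation}
at almost every time at which $u\in\cU$.
\end{prop}

\begin{proof}
Since $\hh$ is affine in $\bh$, estimate \eqref{eq:h'} gives $|\bh'|+|\hh'|\leq C\e^{1/2}\|v\|$.
In particular $\omega$ is locally Lipschitz in time.
By \eqref{eq:tangent} and \eqref{eq:residual},
\[
	\|z_t\|\leq C\|v\|,\qquad \Bigl|\frac{d}{dt}E[U^{\hh}]\Bigr|\leq C\e^{1/2}\omega\|v\|,\qquad \Bigl|\frac{d}{dt}\omega^2\Bigr|\leq C\e^{-1/2}\omega^2\|v\|.
\]
Take $\e$ so small that $\Gamma\omega\leq\e$.
Then \eqref{eq:dissipation} gives, with $C$ independent of $\Gamma$,
\[
	\frac{d}{dt}\Bigl\{D+\frac\tau2\|v\|^2-\Gamma\omega^2\Bigr\}\leq-\sigma\|v\|^2+C\e^{1/2}\omega\|v\|\leq-\frac\sigma2\|v\|^2+C\e\omega^2.
\]
As $z$ has zero mean, we may use \eqref{eq:test}.
By Proposition \ref{prop:gap}, \eqref{eq:z} and $\tau\leq1/\e$,
\begin{align*}
	\frac{d}{dt}\,\tau\langle z,v\rangle&\leq C\tau\|v\|^2-c\|w\|_\e^2+C\omega^2+C\e^{-1/2}\|w\|\|v\|\\
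	&\leq-\frac c2\|w\|_\e^2+C\e^{-1}\|v\|^2+C\omega^2.
\end{align*}
Fix $\kappa$ so that \eqref{eq:H-S} holds and $C\kappa\leq\sigma/4$.
Multiply the last inequality by $\kappa\e$ and add it to the previous one.
Since $\|v\|^2\geq\e\tau\|v\|^2$, we obtain
\[
	\frac{d}{dt}\bigl\{H-\Gamma\omega^2\bigr\}\leq-c\,\e S+C\e\omega^2.
\]
By \eqref{eq:H-S}, the right-hand side is at most $-c\,\e(H-\Gamma_0\omega^2)$, for suitable $c$ and $\Gamma_0$ independent of $\Gamma$.
This implies \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The slow channel is the open set
\[
	\cZ:=\bigl\{(u,v)\in X:\ u\in\cU,\quad \ell^{\bh(u)}>\delta/2,\quad H<\Gamma\omega^2\bigr\}.
\]
We first choose $\Gamma\geq\Gamma_0$, and then $\e_0$.

(i) Assume \eqref{eq:admissible}.
By Lemma \ref{lem:compare}, $\|u-U^\bk\|_\e\leq CK\omega(\bk)$, so $u\in\cU$ by \eqref{eq:sobolev}.
Then \eqref{eq:h-k} gives $|\bh-\bk|\leq CK\e^{1/2}\omega(\bk)$, and in particular $\ell^\bh>\delta/2$.
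By \eqref{eq:tangent} we have $S\leq CK^2\omega^2$.
So \eqref{eq:H-S} gives $H<\Gamma\omega^2$ if $\Gamma$ is a large multiple of $K^2$.

(ii) In $\cZ$ we have $S\leq C\omega^2$ by \eqref{eq:H-S}, where $C$ now depends on $\Gamma$.
In particular $\|w\|_{L^\infty}<\e^3/2$.
It follows that $u\in\cU$ and $S\leq C\omega^2$ on the closure of $\cZ$ as well.
Now Lemma \ref{lem:compare} and \eqref{eq:sobolev} give \eqref{eq:distance}, and \eqref{eq:h'} gives \eqref{eq:speed}.

By \eqref{eq:key}, the function $e^{c\e t}(H-\Gamma\omega^2)$ does not increase, so it stays negative up to and including the exit time.
Hence either $T_\e=\infty$ or $\ell^{\bh(T_\e)}=\delta/2<\e/\rho$.
By \eqref{eq:speed},
\[
	\Bigl|\frac{d}{dt}\exp(A\ell^\bh/\e)\Bigr|\leq C(\e\tau)^{-1/2}\qquad\text{almost everywhere in }[0,T_\e).
\]
We may assume that $\ell^{\bh(0)}>\e/\rho$, since otherwise \eqref{eq:time} is trivial.
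If $\ell^{\bh(t)}\leq\e/\rho$ at some time $t\leq T_\e$, then the convexity of the exponential gives
\[
	t\geq c(\e\tau)^{1/2}\bigl(e^{A\ell^{\bh(0)}/\e}-e^{A/\rho}\bigr)\geq cA(\tau/\e)^{1/2}\bigl(\ell^{\bh(0)}-\e/\rho\bigr)e^{A/\rho}.
\]
As $1/\rho>\delta/\e$, this proves \eqref{eq:time} and the last assertion.
\end{proof}

\section{Profiles of prescribed mass}\label{sec:mass}
It remains to compare our construction with the one in \cite{Fol}.
Let $c_F:=\int_\R(\Phi')^2$ and $p:=\sum_{i\in\Z}p_i$, so that $\int p=2(N+1)\e$ and $\|p\|\leq C\e^{1/2}$.
By the formula for $\partial_jU^\bh$ in the proof of Lemma \ref{lem:profile}, the identities
\begin{equation}\label{eq:products}
	\langle\partial_iU^\bh,\partial_jU^\bh\rangle=c_F\,\e^{-1}\delta_{ij},\qquad \langle\partial_jU^\bh,p\rangle=(-1)^jc_F=\frac{c_F}2\int\partial_jU^\bh
\end{equation}
hold up to exponentially small errors.
We also use a lemma of Bates and Xun \cite[Lemma 2.1]{BX}, see also \cite[Section 2.2]{FLM2}: the map $\bh\mapsto\int u^\bh$ is smooth, and $\partial_j\int u^\bh=2(-1)^j+o(1)$ uniformly for $\ell^\bh\geq\delta/4$.
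It implies in particular that the data in Proposition \ref{prop:mass}(b) exist.

\begin{proof}[Proof of Proposition \ref{prop:mass}]
(a) We have $\int u^\bh=M+\cO(\omega)$.
By the lemma just quoted, a shift of $h_{N+1}$ by $\cO(\omega)$ produces a $C^1$ curve $\bmm$ with $\int u^\bmm=M$ and $|\bmm'|\leq C|\bh'|$.
Lemma \ref{lem:compare} and \eqref{eq:tangent} give $\|u-u^\bmm\|_\e\leq C\e^{-1/2}\omega(\bmm)$.
The deduction of \eqref{eq:time} from \eqref{eq:speed} applies to $\bmm$ without change.

(b) Let $\omega=\omega(\bk)$ and $T=\e^{-2}$, and take $p$ and $L$ relative to $\bk$.
By Theorem \ref{thm:main}, for $t\leq T$ we have
\[
	\|u_t\|\leq C\omega,\qquad \|u-u^\bk\|+|\bh(t)-\bk|\leq C\e^{-2}\omega.
\]
Suppose that the claim fails.
Then, along a sequence $\e\to0$ and uniformly for $t\leq T$, we can write $u=u^\bmm+r$ with $u^\bmm\in\cM$ and $\e^{1/2}\|r\|_{L^\infty}+\|r\|=o(\e^{-1/2}\omega)$.
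Estimate \eqref{eq:h-k}, applied with $\bmm$, gives first $\omega(\bmm)\leq C\omega$ and then $|\bmm-\bk|\leq C\e^{-2}\omega$.

We begin by showing that the nonlocal term is negligible.
The function $\cL(u^\bmm)$ vanishes at distance more than $\e$ from the layers, and it is $\cO(\omega)$ by Lemmas \ref{lem:profile} and \ref{lem:compare}.
Also $\int r=0$, and $f'(u^\bmm)+2=3(1-(u^\bmm)^2)$ has $L^2$ norm $\cO(\e^{1/2})$.
Hence
\[
	\lambda=\int f(u)=\int\cL(u^\bmm)+\int[f'(u^\bmm)+2]\,r+\cO(\|r\|^2)=o(\omega).
\]

Next we compute $E'[u]p$.
By \eqref{eq:Lp} and Lemma \ref{lem:compare},
\[
	E'[u]p=E'[u^\bk]p+\langle u-u^\bk,Lp\rangle+\cO(\e^{-4}\omega^2)=-\langle\cL(u^\bk),p\rangle+o(\e\omega).
\]
For $|x-k_j|\leq\e$ we have $p=(-1)^{j+1}\e u^\bk_x+\cO(\omega)$.
Moreover, $\cL(u^\bk)u^\bk_x$ is the derivative of $\frac{\e^2}2(u^\bk_x)^2-F(u^\bk)$.
Integrating over $I_1$ and $I_2$, and writing $\alpha_j:=F(u^\bk(k_{j-1/2}))$, we find
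\[
	\langle\cL(u^\bk),p\rangle=\e(\alpha_1-2\alpha_2+\alpha_3)+\cO(\omega^2).
\]
Here $\Phi(y)=\tanh(y/\sqrt2)$.
So Lemma \ref{lem:compare} gives $u^\bk(k_{3/2})=1-4\omega^{1/2}+\cO(\omega)$, and $u^\bk=-1+\cO(\omega)$ at $x=0,1$.
Thus $\alpha_2=(16+o(1))\omega$, while $\alpha_1$ and $\alpha_3$ are $\cO(\omega^2)$.
Testing \eqref{eq:pde} with $p$, we obtain
\begin{equation}\label{eq:drift}
	\langle u_t(T)+u(T)-u^\bk,p\rangle=-\int_0^T\bigl(E'[u]p+4\e\lambda\bigr)\,dt=-(32+o(1))\,\frac\omega\e.
\end{equation}

On the other hand, let $\bmm$ correspond to the time $T$.
By the bounds on $u_t$ and $r$ and by Lemma \ref{lem:compare}, the left-hand side of \eqref{eq:drift} is $\langle U^\bmm-U^\bk,p\rangle+\cO(\omega)$.
By Taylor's formula and \eqref{eq:products}, this equals $\frac{c_F}2\int(U^\bmm-U^\bk)+\cO(\omega)$.
Since $u^\bmm$ and $u^\bk$ have the same mass, it is $\cO(\omega)$, which contradicts \eqref{eq:drift}.
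\end{proof}

The channel of \cite[Section 4]{Fol} consists of pairs $(u^\bk+w,v)\in X$, with $\bk\in\overline\Omega_\rho$, that satisfy
\begin{gather}
	\int w=0,\qquad\langle w,\nu_j\rangle=0\quad(j=1,\dots,N),\label{eq:old1}\\
	\frac12\int\bigl[\e^2w_x^2+F''(u^\bk)w^2\bigr]+\frac\tau2\|v\|^2+\e\tau\langle w,v\rangle\leq C\omega(\bk)^2.\label{eq:old2}
\end{gather}
More precisely, the right-hand side there is a constant multiple of $\sum_j(\alpha_{j+1}-\alpha_j)^2$, with $\alpha_j=\cO(\omega(\bk))$ defined as above.
The data of Proposition \ref{prop:mass}(b) are therefore interior points of that channel.
The functions $\nu_j$ are made of cut-offs of $-u^\bk_x$ to $I_j$ and $I_{N+1}$.
By Lemmas \ref{lem:profile} and \ref{lem:compare}, $\nu_j=\partial_jU^\bk+(-1)^{N-j}\partial_{N+1}U^\bk$ up to an exponentially small error.

\begin{rem}
The first lemma of \cite[Section 4]{Fol} asserts that, under \eqref{eq:old1}, the second variation is coercive uniformly in $\e$.
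This is the step that fails.
The function $w=p-\int p$ satisfies \eqref{eq:old1} after an exponentially small correction.
It has $\|w\|^2\geq c\e$, whereas $Q(w)=\cO(\e^2)$ by \eqref{eq:Lp}.
The effect of the mass constraint on the spectral gap is also studied in \cite[Section 4]{SB}.
It is the reason for keeping two remainders in Section \ref{sec:slow}.
\end{rem}

\begin{prop}\label{prop:contains}
Fix $\tau$. If $K$ is large and $\e$ is small, every pair $(u^\bk+w,v)\in X$ that satisfies \eqref{eq:old1}--\eqref{eq:old2} with $\bk\in\overline\Omega_\rho$ belongs to $\cZ$.
\end{prop}

\begin{proof}
The matrix with entries $\e\,\partial_iU^\bk(k_j)=(-1)^j\Phi'(0)\delta_{ij}+o(1)$ is invertible.
So we can write $w=\sum_ja_j\partial_jU^\bk+r$ with $r(k_j)=0$ for all $j$.
By \eqref{eq:tangent} and \eqref{eq:products}, conditions \eqref{eq:old1} give
\[
	\sum_{j=1}^{N+1}(-1)^ja_j=\cO(\|r\|),\qquad (-1)^ja_j=(-1)^{N+1}a_{N+1}+\cO(\|r\|)+o(|\bm a|).
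\]
Hence $|\bm a|\leq C\|r\|$ and $\|w\|\leq C\e^{-1/2}\|r\|$.
By \eqref{eq:Lp} and Lemma \ref{lem:compare}, the integral in \eqref{eq:old2} equals $Q(r)+o(\|r\|^2)$, which is at least $c\|r\|_\e^2$ by Lemma \ref{lem:coercive}.
The cross term is $\cO(\e^{1/2}\tau\|r\|\|v\|)$.
Therefore $\|r\|_\e+\tau^{1/2}\|v\|\leq C\omega(\bk)$.
Taylor's formula and Lemma \ref{lem:compare} now give $\|u^\bk+w-u^{\bk+\bm a}\|_\e\leq C\omega(\bk)$.
So \eqref{eq:admissible} holds with $\bk+\bm a$ in place of $\bk$.
\end{proof}

\end{document}
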